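\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tropent}{\textsc{TropEntropy}}

\title{Complexity of Hilbert functions\\ of multivariate tropical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tropical polynomial $f$ in $n$ variables is a minimum of finitely many affine functions with integer slopes. Its multiples by monomials form a tropical linear system, the Macaulay system of $f$. The dimension $h_f(N)$ of the solution set of this system, truncated to exponents below $N$, is the tropical Hilbert function, and $H(f)=\lim h_f(N)/N^n$ is the tropical entropy. For $n=1$ the function $h_f$ is known to be eventually a quasi-polynomial, so the entropy is rational.

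We prove that this analogue of Hilbert's theorem fails for every $n\ge2$, even for a single polynomial with zero coefficients. The entropy can be transcendental, and it is undecidable whether it is at least a given rational number. On the other hand, for zero coefficients and a full-dimensional Newton polytope, the entropy can be approximated to any precision. The negative results come from one reduction, which expresses the vertex cover density of any periodic graph through the entropy of one polynomial.

The reduction also applies to coverings of $\Z^n$ by translates of one finite set.
\end{abstract}

\section{Introduction}

The \emph{tropical semiring} is the set $\R\cup\{\infty\}$ with the operations $a\oplus b=\min\{a,b\}$ and $a\odot b=a+b$. A \emph{tropical polynomial} with a finite support $S\subset\Z^n$ is an expression
\[
f(x)=\min_{s\in S}\{a_s+\langle s,x\rangle\}.
\]
Multiply $f$ by a monomial with exponent $p$ and replace each monomial of the product by a new unknown. This gives the tropical linear equation
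\begin{equation}\label{eq.macaulay}
\min_{s\in S}\{a_s+u(p+s)\},
\end{equation}
which $u$ satisfies if the minimum is attained at least twice. Let $B_N=\{0,\dots,N-1\}^n$. The equations~\eqref{eq.macaulay} for all $p$ with $p+S\subseteq B_N$ form the \emph{Macaulay system} of $f$. Its solutions make up a tropical linear prevariety, a finite union of polyhedra in $\R^{B_N}$. The dimension $h_f(N)$ of this prevariety is the \emph{tropical Hilbert function} of $f$, and
\[
H(f)=\lim_{N\to\infty}h_f(N)/N^n
\]
is the \emph{tropical entropy} of $f$.

Over a field, the Macaulay system tells whether polynomials have a common root, and the dimension of its solution space is eventually a polynomial in the degree. The first fact has a tropical counterpart, the dual Nullstellensatz of Grigoriev and Podolskii~\cite{GP18}. The study of the second was begun by Grigoriev~\cite{G20,Grad}, who introduced the entropy and showed that the limit exists. For one variable, Elizarov and Grigoriev~\cite{EG} proved that $h_f$ is eventually the sum of a linear function and a periodic function. In particular $H(f)$ is then rational. For several variables the known results are bounds and special cases, such as the vanishing of the entropy of certain radical ideals~\cite{Grad}. To our knowledge it has remained open whether $h_f$ is eventually a quasi-polynomial, whether $H(f)$ is rational, and whether $H(f)$ can be determined by an algorithm.

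We answer these three questions in the negative for every $n\ge2$. All our examples are single polynomials with $a_s=0$ for every $s\in S$.

Our first result is that no algorithm decides, for a polynomial $f$ in two variables and a rational $\rho$, whether $H(f)\ge\rho$ (Theorem~\ref{thm.undec}). The difficulty lies in the exact comparison: for the polynomials in question $H(f)$ can be approximated to any precision (Theorem~\ref{thm.approx}).

Next we show that $H(f)$ can be transcendental. The function $h_f$ then agrees with no polynomial on any infinite set of arguments. For $n\ge3$ we construct an example whose entropy is a rational affine function of $\sum_j 8^{-2^j}$ (Theorem~\ref{thm.trans}). For $n=2$ we combine our reduction with a theorem of Watson and Cubitt~\cite{WC} (Theorem~\ref{thm.trans2}).

The same statements hold for the least density of a covering of $\Z^n$ by translates of one finite set. In particular, some finite subset of $\Z^2$ has no periodic optimal covering. In contrast, periodic optimal coverings always exist in $\Z$, see~\cite{BJR}, and a finite set that tiles $\Z^2$ also tiles it periodically~\cite{Bha}.

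Our method starts from the proof by Grigoriev and Podolskii~\cite{GP15} that computing the dimension of a tropical linear prevariety is $\mathsf{NP}$-complete. They describe the dimension through the positions of the row minima, which they call stars. They then encode a graph by a matrix with one row per edge, in which an extra column of zeros supplies one star to every row. The second star must come from an endpoint of the edge, so the dimension is determined by the smallest vertex cover. We apply this idea to infinite periodic graphs. The obstacle is that all rows of a Macaulay system are translates of one row: there is no column common to all rows, and no way to tell unknowns of different kinds apart. We choose the support $S$ at random, so that near almost every point a solution of large dimension is constant on a coset of a fixed lattice. This coset takes over the role of the zero column, and the position of an unknown relative to it determines its kind.

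Several other ingredients are borrowed. Placing different constraints in different residue classes of one set is a device from tiling theory, see Greenfeld and Tao~\cite{GT}. There the alignment is forced by exact tiling, whereas here it has to follow from optimality. The passage from local constraints to graphs is that of Feige et al.~\cite{FGLSS}. Undecidability of optimal densities for general local constraints goes back to Berger~\cite{Ber}, see also~\cite{WN}. Writing the digits of a density into the levels of a hierarchy is an idea used in~\cite{AI,WC}.

Section~\ref{sec.prelim} collects definitions and simple facts. Section~\ref{sec.reduction} contains the reduction from periodic graphs. In Section~\ref{sec.undec} we treat decidability, and in Section~\ref{sec.trans} transcendence.

\section{Preliminaries}\label{sec.prelim}

We write $[k]$ for $\{1,\dots,k\}$ and $e_1,\dots,e_n$ for the unit vectors. All distances are taken in the maximum norm.

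\subsection{Polynomials with zero coefficients}

For a finite set $S\subset\Z^n$ with $|S|\ge2$, let $f_S$ be the polynomial with support $S$ and zero coefficients. We write $h_S$ and $H(S)$ for its Hilbert function and entropy. Translating $S$ does not change the Macaulay system, so negative exponents are harmless. We call the translates of $S$ \emph{rows}. A function $u\colon B_N\to\R$ is a \emph{solution} if its minimum on each row contained in $B_N$ is attained at least twice.

Fix a linear order on $\Z^n$. A point of $B_N$ is \emph{repeated} for $u$ if $u$ takes the same value at an earlier point of $B_N$. The next lemma is the form that the characterization of dimension in~\cite{GP15} takes for zero coefficients. The column blocks of their block triangular form are the level sets of $u$.

\begin{lemma}\label{lemma.dim}
The number $h_S(N)$ is the largest number of distinct values of a solution. Equivalently, $N^n-h_S(N)$ is the least number of repeated points of a solution.
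\end{lemma}
\begin{proof}
Whether $u$ is a solution depends only on the weak order that its values define on $B_N$. The functions defining a given weak order with $m$ classes form a cone of dimension $m$.
\end{proof}

Thus $h_S(N)$ can be computed by listing weak orders. Cutting a large cube into translates of $B_N$ gives $h_S(N')\le (N'/N)^nh_S(N)+O(N'^{\,n-1})$ for fixed $N$. Hence
\begin{equation}\label{eq.inf}
H(S)=\inf_N h_S(N)/N^n .
\end{equation}
We study the following problem for fixed $n$.
\begin{itemize}
\item $\tropent_n$. The input is a finite set $S\subset\Z^n$ and a rational number $\rho$. The question is whether $H(S)\ge\rho$.
\end{itemize}

\subsection{Periodic graphs}

A \emph{periodic graph} $G$ has the vertex set $\Z^n\times[k]$ and is given by finitely many triples $(s_j,t_j,v_j)\in[k]\times[k]\times\Z^n$, $j\in[J]$. Its edges are
\[
\varepsilon_j(y)=\{(y,s_j),\,(y+v_j,t_j)\},\qquad y\in\Z^n,\ j\in[J].
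\]
Loops are not allowed. For a box $Y\subset\Z^n$, let $\tau(Y)$ be the least size of a vertex cover of the subgraph induced on $Y\times[k]$.

Cut a large box into equal cubes. A cover of the box restricts to covers of the cubes. Conversely, covers of the cubes together with all vertices near their faces cover the box. It follows that $\tau(Y)/|Y|$ has a limit $\tau(G)$ as all sides of $Y$ tend to infinity. It also follows that $G$ has periodic vertex covers whose average number of vertices per point of $\Z^n$ is arbitrarily close to $\tau(G)$.

\subsection{Local rewards}

Let $\Sigma$ be a finite alphabet and $F\subset\Z^n$ a finite nonempty set. A \emph{local reward} is a function $R\colon\Sigma^F\to\Z_{\ge0}$ that is not identically zero. Its \emph{value} is
\[
\mu(R)=\lim_{N\to\infty}N^{-n}\max_{\omega\in\Sigma^{\Z^n}}\sum_{y\in B_N}R(\omega|_{y+F}).
\]
A reward on $\Z^n$ can be viewed as a reward on $\Z^{n+1}$. The layers are then independent, so the value stays the same.

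\begin{lemma}\label{lemma.reward}
Given $R$, one can construct a periodic graph $G$ on $\Z^n\times[k]$ with $\tau(G)=k-\mu(R)$.
\end{lemma}
\begin{proof}
Identify $[k]$ with the set of pairs $(\pi,i)$, where $\pi\in\Sigma^F$ and $1\le i\le R(\pi)$. The vertex $(y,(\pi,i))$ stands for the pattern $\pi$ placed on $y+F$. Join two vertices if their patterns disagree at a common point. The patterns of an independent set over $B_N$ extend to some $\omega$, whose total reward is at least the size of the set. Conversely, every $\omega$ gives an independent set whose size is its total reward. Vertex covers are the complements of independent sets.
\end{proof}

\section{One polynomial simulates any periodic graph}\label{sec.reduction}

Fix $n\ge2$ and a periodic graph $G$. Let $d$ be the least positive integer greater than all $\|v_j\|$, and put
\begin{gather*}
q=18k,\qquad r=2qd,\qquad K=\{0,\dots,q-1\}^n,\\
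W=\{-r,\dots,r\}^n,\qquad V=\{-r-2,\dots,r+2\}^n,\qquad Q=2\bigl(|V|+r^n+(7r)^n\bigr).
\end{gather*}

\subsection{Construction of the support}

By a \emph{pair} we mean a two-element subset of $\{-r-1,\dots,r+1\}^n$. A \emph{word} is a tuple $(T_0,\dots,T_k)$ of one of two kinds.
\begin{itemize}
\item In a \emph{plain word} all entries are pairs.
\item In an \emph{edge word of type $j$} we have $T_0=\{0\}$, $T_{s_j}=-K$ and $T_{t_j}=qv_j-K$. If $s_j=t_j$, this entry is the union of the two sets. All other entries are pairs.
\end{itemize}
Every entry has at least two elements, except the entry $T_0$ of an edge word.

Take $L$ words, numbered $0,\dots,L-1$, and concatenate them to a sequence $S_0,\dots,S_{M-1}$, where $M=L(k+1)$. For $x\in\Z^n$ and $\varphi\in\Z$ we write $(x,\varphi)$ for the point $(Mx_1+\varphi,x_2,\dots,x_n)$ of $\Z^n$, so that $(x,\varphi+M)=(x+e_1,\varphi)$. Each point has a unique such form with $0\le\varphi<M$. We then call $x$ its \emph{cell} and $\varphi$ its \emph{phase}. Points are ordered lexicographically, first by cell and then by phase. The support is
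\[
S=\bigcup_{c=0}^{M-1}S_c\times\{c\}.
\]
The rows $S+(x,\theta)$ with $|\theta|<M$ are said to be \emph{near} the cell $x$. All their points have cells in $x+V$. For an edge type $j$ and a phase $\psi$, put
\[
E_j(x,\psi)=\bigl((x-K)\times\{\psi+s_j\}\bigr)\cup\bigl((x+qv_j-K)\times\{\psi+t_j\}\bigr).
\]
The cells of these points are within distance $qd<r$ of $x$. The set $\{(x,\psi)\}\cup E_j(x,\psi)$ corresponds to a row of the matrix in~\cite{GP15}: it consists of the zero column and the two endpoints of an edge.

We want to be able to prescribe how a row meets any small set of phases.

\begin{definition}
A \emph{request} consists of a phase $\psi$, an index $j\in\{0\}\cup[J]$, a set $\Phi$ of at most $Q$ phases, and a two-element set $P_\varphi\subset W$ for each $\varphi\in\Phi$. If $j\ne0$, the phases $\psi$, $\psi+s_j$, $\psi+t_j$ (modulo $M$) are \emph{reserved} and must not belong to $\Phi$. A row near $x$ \emph{fulfils} the request at $x$ if
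\begin{enumerate}
\item for each $\varphi\in\Phi$, its points of phase $\varphi$ are exactly $(x+P_\varphi)\times\{\varphi\}$;
\item when $j\ne0$, its points of reserved phases are exactly $\{(x,\psi)\}\cup E_j(x,\psi)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma.requests}
One can compute $L$ and a sequence of $L$ words such that every request is fulfilled at every cell by some row.
\end{lemma}
\begin{proof}
By translation it is enough to consider $x=0$. Let $A$ be the number of words, which does not depend on $L$. Choose the $L$ words independently and uniformly, and fix a request.

For $0\le l<L$ consider the row $S+(0,\psi-l(k+1))$, which is near $0$. Its points of phase $\varphi$ come from the entry $S_c$ with $c\equiv l(k+1)+\varphi-\psi\pmod M$. They form the set $(S_c+\eta e_1)\times\{\varphi\}$, where $\eta\in\{-1,0,1\}$ depends only on $l,\psi,\varphi$. So the first condition asks that $S_c$ be the pair $P_\varphi-\eta e_1$. Different phases concern different entries. The second condition holds if word number $l$ is an edge word of type $j$, and it restricts only entries of reserved phases. Hence the conditions can be met together, with all other words plain.

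The words involved have numbers in $l+I$, where $I\subseteq\Z/L\Z$ does not depend on $l$ and $|I|\le Q+1$. So this row fulfils the request with probability at least $A^{-Q-1}$. We can greedily pick at least $L/(Q+1)^2$ values of $l$ for which the sets $l+I$ are disjoint. Therefore the request is unfulfilled with probability at most
\[
(1-A^{-Q-1})^{L/(Q+1)^2}.
\]
The number of requests is polynomial in $L$, so a suitable sequence exists for large $L$. The property can be checked in finite time, and we find such a sequence by exhaustive search.
\end{proof}

From now on $S$ is the set given by Lemma~\ref{lemma.requests}. We put
\[
\lambda=\frac1M\Bigl(1+\frac{\tau(G)}{q^n}\Bigr),
\]
and our aim is to show that $H(S)=1-\lambda$.

\subsection{From vertex covers to solutions}

\begin{lemma}\label{lemma.planted}
$H(S)\ge1-\lambda$.
\end{lemma}
\begin{proof}
Let $C$ be a periodic vertex cover of $G$, and let
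\[
Z=\{(x,0): x\in\Z^n\}\cup\{(qy,t):(y,t)\in C\}.
\]
The density of $Z$ can be made arbitrarily close to $\lambda$.

We claim that every row contains two points of $Z$. Its points of phase $0$ form a translate of some entry $S_c$. If $|S_c|\ge2$, we are done. Otherwise $S_c$ is the first entry of an edge word of some type $j$, and the row contains $\{(x,0)\}\cup E_j(x,0)$ for some $x$. Choose $y$ with $x\in qy+K$. Then $E_j(x,0)$ contains both $(qy,s_j)$ and $(q(y+v_j),t_j)$. One of these lies in $Z$, since $C$ covers $\varepsilon_j(y)$.

Let $u$ be zero on $Z$ and take distinct positive values elsewhere. Then $u$ is a solution and all its repeated points lie in $Z$. Apply Lemma~\ref{lemma.dim}.
\end{proof}

\subsection{From solutions to vertex covers}

Call a cell $x$ \emph{inner} if all points with cells in $x+V$ lie in $B_N$. The inner cells form a box $X$ with $|X|=N^n/M-O(N^{n-1})$. Here and below the implied constants depend only on $G$ and $S$.

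\begin{definition}
Let $Z\subseteq B_N$. An inner cell $x$ is \emph{crowded} if at least $Q/2$ points of $Z$ have cells in $x+V$. The set $Z$ is \emph{regular} if each inner cell $x$ that is not crowded can be assigned a nonempty set of phases $\Psi(x)$ with the following properties.
\begin{enumerate}
\item[(R1)] For each $\varphi\in\Psi(x)$, all but at most two of the points $(y,\varphi)$, $y\in x+W$, lie in $Z$.
\item[(R2)] If $\Psi(x)=\{\psi\}$, then $(x,\psi)\in Z$, and $Z$ meets $E_j(x,\psi)$ for every $j$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma.regular}
The set $Z$ of repeated points of any solution $u$ is regular.
\end{lemma}
\begin{proof}
Let $x$ be inner and not crowded. Call a point a \emph{star} if some row near $x$ attains its minimum there. Every value taken at a star is taken at two or more stars, so at least half of the stars are repeated. Hence there are fewer than $Q$ stars. Let $\Phi$ be the set of their phases. A row near $x$ can attain its minimum only in phases from $\Phi$.

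For $\varphi\in\Phi$, choose $P_\varphi\subset W$ so that $x+P_\varphi$ carries the two largest values of $u(\cdot,\varphi)$ on $x+W$, counted with multiplicity. Let $b_\varphi$ be the smaller of these two values. Put
\[
b=\min_{\varphi\in\Phi}b_\varphi,\qquad \Psi(x)=\{\varphi\in\Phi: b_\varphi=b\}.
\]

Let $\varphi\in\Psi(x)$, and suppose that $u(y,\varphi)<b$ for some $y\in x+W$. Replace one element of $P_\varphi$ by $y-x$, keep the other sets, and take a row fulfilling this request with $j=0$. Among its points with phases in $\Phi$, only $(y,\varphi)$ has a value below $b$. So its minimum is attained once, a contradiction. Thus $u(\cdot,\varphi)\ge b$ on $x+W$. As $b$ is the second largest value, equality holds at all cells but at most one. All points with the value $b$ except the first are repeated, which proves (R1).

Now let $\Psi(x)=\{\psi\}$, and take a row fulfilling the request with $j=0$ and the original sets $P_\varphi$. Its points with phases in $\Phi\setminus\{\psi\}$ have values above $b$. So its minimum is $b$, and it is attained at both points of phase $\psi$. Hence $u(\cdot,\psi)=b$ on the whole of $x+W$. The first cell of $x+W$ precedes every cell at distance less than $r$ from $x$. Therefore every point with the value $b$ in such a cell is repeated, and in particular $(x,\psi)\in Z$.

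Finally fix $j\in[J]$. Take a row fulfilling the request given by $\psi$, $j$ and the sets $P_\varphi$ for the unreserved phases in $\Phi$. This row contains $(x,\psi)$, so its minimum is at most $b$. Hence the minimum is attained only in $\{(x,\psi)\}\cup E_j(x,\psi)$. If it is less than $b$, it is attained at two points of $E_j(x,\psi)$, and the later one is repeated. If it equals $b$, it is attained at some point of $E_j(x,\psi)$, which is repeated by the previous paragraph. This proves (R2).
\end{proof}

The distinguished phase may change from one region to another, and it may be undefined in some places. The next lemma shows that nothing is gained by this.

\begin{lemma}\label{lemma.count}
Every regular set $Z\subseteq B_N$ has at least $\lambda N^n-o(N^n)$ points, where the error term does not depend on $Z$.
\end{lemma}
\begin{proof}
Call an inner cell $x$ \emph{bad} in either of two cases:
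\begin{itemize}
\item $x$ is crowded;
\item $x$ is not crowded, and there are distinct phases $\varphi\in\Psi(x)$ and $\varphi'\in\Psi(x')$, where $x'$ is an uncrowded inner cell within distance $r$ of $x$, possibly $x$ itself.
\end{itemize}
The other inner cells are \emph{good}. For a good cell, $\Psi(x)$ consists of one phase $\psi(x)$, and good cells within distance $r$ of each other have the same phase.

In each inner cell that meets $Z$ we \emph{mark} one point of $Z$. In a good cell we mark $(x,\psi(x))$, which lies in $Z$ by (R2).

Choose a maximal family of crowded cells with pairwise distances greater than $3r$, and let $m_1$ be its size. Extend it to a maximal family of bad cells with the same property, of size $m$. We call its members \emph{centres}. Each bad cell is within $3r$ of a centre, and each crowded cell is within $3r$ of a crowded centre. The sets $x+V$ for different centres $x$ are disjoint. We count three disjoint parts of $Z$.

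\paragraph{Marked points.} An inner cell that misses $Z$ is bad. At most $(7r)^nm_1$ cells are crowded. To count the uncrowded cells that miss $Z$, cover the cells within $3r$ of a centre by $6^n$ cubes of diameter $r$. If one of these cubes contains such a cell $x$, then it lies in $x+W$, so by (R1) it contains at most two such cells. Thus the number of marked points is at least
\begin{equation}\label{eq.marked}
|X|-(7r)^nm_1-2\cdot6^nm .
\end{equation}

\paragraph{Unmarked points near the centres.} If a centre $x$ is crowded, the cells in $x+V$ contain at least $Q/2-|V|=r^n+(7r)^n$ unmarked points of $Z$. Otherwise take $x',\varphi,\varphi'$ from the definition of a bad cell. The sets $x+W$ and $x'+W$ share at least $(r+1)^n$ cells. By (R1), all but four of them contain points of $Z$ of both phases. This gives at least $(r+1)^n-4\ge r^n$ unmarked points. In total we obtain at least
\begin{equation}\label{eq.centres}
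r^nm+(7r)^nm_1
\end{equation}
unmarked points.

\paragraph{Unmarked points far from the centres.} Let $Y$ be the box $\{y:qy\in X\}$. Call $y\in Y$ \emph{far} if $qy+W\subseteq X$ and $qy$ is at distance greater than $4r$ from every centre. In this case all cells in $qy+W$ are good and have the same phase $\psi=\psi(qy)$. For each far $y$ and each $j$, use (R2) to choose a point $z\in Z\cap E_j(qy,\psi)$. Let $Z'$ be the set of chosen points.

The cell of such a point $z$ lies in $qy+W$, and the phase of $z$ is not $\psi$. So $z$ is unmarked. Its cell is at distance greater than $3r$ from the centres, so it was not counted in~\eqref{eq.centres}. The phase $\psi$ can be recovered from the cell of $z$, and $z$ has a unique form $(w,\psi+t)$ with $t\in[k]$. Hence the vertex
\[
\nu(z)=(\lceil w/q\rceil,t),
\]
where rounding is coordinatewise, depends only on $z$. By the definition of $E_j(qy,\psi)$, it is an endpoint of $\varepsilon_j(y)$.

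Add to $\nu(Z')$ the $k$ vertices $(y,t)$ for every $y\in Y$ that is not far. The result covers all edges $\varepsilon_j(y)$ with $y\in Y$. Each centre accounts for at most $(8r/q+1)^n\le(9r/q)^n$ points $y$ that are not far, and the boundary for $O(N^{n-1})$. Therefore
\begin{equation}\label{eq.far}
|Z'|\ge\tau(Y)-k(9r/q)^nm-O(N^{n-1}).
\end{equation}

Now add~\eqref{eq.marked}, \eqref{eq.centres} and~\eqref{eq.far}. The terms with $m_1$ cancel. Since $q=18k$, $r\ge36$ and $n\ge2$, we have $k(9r/q)^n\le r^n/4$ and $2\cdot6^n\le r^n/2$. So the coefficient of $m$ is positive, and
\[
|Z|\ge|X|+\tau(Y)-O(N^{n-1}).
\]
It remains to note that $|Y|=N^n/(Mq^n)-O(N^{n-1})$ and $\tau(Y)/|Y|\to\tau(G)$.
\end{proof}

\begin{theorem}\label{thm.main}
Let $n\ge2$. Given a periodic graph $G$ on $\Z^n\times[k]$, one can compute a finite set $S\subset\Z^n$ with a full-dimensional convex hull, and positive integers $M$ and $q$, such that
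\[
H(S)=1-\frac1M\Bigl(1+\frac{\tau(G)}{q^n}\Bigr).
\]
\end{theorem}
\begin{proof}
Lemma~\ref{lemma.planted} gives one inequality, and Lemmas~\ref{lemma.dim}, \ref{lemma.regular} and~\ref{lemma.count} give the other. The requests with $j=0$, $\Phi=\{0\}$ and $P_0=\{0,e_i\}$ show that differences of points of $S$ span $\R^n$.
\end{proof}

Together with Lemma~\ref{lemma.reward} this yields the following.

\begin{corollary}\label{cor.reward}
Let $n\ge2$. Given a local reward $R$ on $\Z^n$, one can compute a finite set $S\subset\Z^n$ with a full-dimensional convex hull, and rationals $\alpha$ and $\beta>0$, such that $H(S)=\alpha+\beta\mu(R)$.
\end{corollary}

\subsection{Extension to coverings}

A set $Z$ meets every translate of $S$ if and only if the sets $z-S$, $z\in Z$, cover $\Z^n$. Let $\kappa(S)$ be the infimum of the lower densities of such sets $Z$, measured along the cubes $B_N$.

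\begin{theorem}\label{thm.cover}
Let $n\ge2$. Given a periodic graph $G$, one can compute a finite set $S\subset\Z^n$ and positive integers $M,q$ such that $\kappa(S)=(1+\tau(G)/q^n)/M$.
\end{theorem}
\begin{proof}
Use one-element sets in place of pairs, both in words and in requests. Put $T_0=\emptyset$ in edge words, and omit the point $(x,\psi)$ from the second condition for fulfilling a request. The proof of Lemma~\ref{lemma.requests} is unchanged. The proof of Lemma~\ref{lemma.planted} now shows that the set $Z$ built there meets every row. So $\kappa(S)\le\lambda$.

By Lemma~\ref{lemma.count} it remains to show that a set $Z\subseteq B_N$ meeting all rows inside $B_N$ is regular. Let $x$ be inner and not crowded. Let $\Phi$ be the set of phases of the points of $Z$ with cells in $x+V$. Let $\Psi(x)$ consist of those $\varphi$ for which $(x+W)\times\{\varphi\}\subseteq Z$. For each $\varphi\in\Phi\setminus\Psi(x)$, request a point of phase $\varphi$ outside $Z$. If $\Psi(x)$ were empty, the resulting row with $j=0$ would miss $Z$. If $\Psi(x)=\{\psi\}$, make the same request for the unreserved phases with $j\in[J]$. The resulting row can meet $Z$ only in $E_j(x,\psi)$.
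\end{proof}

\section{Comparing the entropy with a rational number is undecidable}\label{sec.undec}

A set of \emph{Wang tiles} is a finite set of unit squares with coloured sides. The \emph{domino problem} asks whether their translates can tile the plane with matching colours. Berger~\cite{Ber} reduced the non-halting problem to it, so it is $\Pi_1$-hard.

\begin{theorem}\label{thm.undec}
For every $n\ge2$ the problem $\tropent_n$ is $\Pi_1$-complete. In particular, it is undecidable.
\end{theorem}
\begin{proof}
By~\eqref{eq.inf}, $H(S)\ge\rho$ holds if and only if $h_S(N)\ge\rho N^n$ for all $N$. So the problem is in $\Pi_1$.

Let $\Sigma$ be a set of Wang tiles and $F=\{0,e_1,e_2\}$. Let $R$ be $2$ if the tile at $0$ matches the tiles at $e_1$ and $e_2$, and $1$ otherwise. If $\Sigma$ tiles the plane, then $\mu(R)=2$. If it does not, then by compactness it does not tile some $m\times m$ square. Every such square then contains a point with reward $1$, so $\mu(R)\le2-m^{-2}$. Take $S,\alpha,\beta$ from Corollary~\ref{cor.reward}. We have $H(S)\ge\alpha+2\beta$ if and only if $\Sigma$ tiles the plane.
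\end{proof}

The sets used in this proof have full-dimensional convex hulls. For such sets, approximation is possible.

\begin{theorem}\label{thm.approx}
There is an algorithm that, given a finite set $S\subset\Z^n$, $n\ge2$, with a full-dimensional convex hull and a rational $\epsilon>0$, computes $H(S)$ to within $\epsilon$.
\end{theorem}
\begin{proof}
Let $\ell$ be the diameter of $S$. Consider the functions $u\colon\Z^n\to\R_{\ge0}$ that vanish outside $B_N$ and attain their minimum at least twice on every row. Let $g(N)$ be the largest number of distinct positive values of such a function. This number is computable by listing weak orders.

Place copies of an optimal function with period $N+\ell$ in each direction. Relabel the positive values of each copy monotonically, so that different copies share none. No row meets two copies of $B_N$, so we obtain a solution on every cube. Hence
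\[
g(N)/(N+\ell)^n\le H(S)\le h_S(N)/N^n .
\]
It is enough to show that the two bounds approach each other, since we can then increase $N$ until they are within $\epsilon$.

Let $\Delta$ be the convex hull of $S$ and fix $\delta>0$. By the Vitali covering theorem, the open unit cube contains finitely many disjoint positive homothets $\Delta_i$ of $\Delta$ of total volume at least $1-\delta$. For large $N$ no row meets two of the sets $N\Delta_i$. Take a positive solution on $B_N$ with $h_S(N)$ values, keep it on the sets $N\Delta_i$, and set it to zero elsewhere.

On a row inside one $N\Delta_i$, or disjoint from all of them, the minimum is attained twice. Any other row meets one $N\Delta_i$ and has a point violating one of its facet inequalities. Then all points on the corresponding facet of the convex hull of the row violate this inequality. There are at least two of them, and the function vanishes there. Thus $g(N)\ge h_S(N)-\delta N^n-O(N^{n-1})$.
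\end{proof}

\section{The entropy can be transcendental}\label{sec.trans}

We first construct a local reward with a transcendental value. Every point of $\Z^3$ will emit a binary counter. Counters can travel, and eight equal counters can merge into one that is larger by $1$. We pay each time a counter needs a new digit. Put
\[
\gamma=\sum_{j\ge1}8^{\,2-2^j}.
\]
This number is transcendental, since $\sum_j z^{2^j}$ is transcendental for every algebraic $z$ with $0<|z|<1$ by a theorem of Mahler~\cite{Mah}.

\begin{lemma}\label{lemma.counter}
There is a local reward $R$ on $\Z^3$ such that $\mu(R)+\gamma$ is an integer.
\end{lemma}
\begin{proof}
A letter of the alphabet consists of $17$ \emph{slots}, one on each of the \emph{tracks} $0,\dots,16$. A slot is either empty or holds a binary digit, a carry bit, two flags \emph{first} and \emph{last}, a \emph{mode} (copy or increment) and an \emph{address}. The address is a shift in $\{-2,\dots,2\}^3$ together with a track in $[16]$, and so it points to a slot. The slot \emph{above} a slot at $p$ is the one at $p+e_3$ on the same track.

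A \emph{numeral} is a finite run of occupied slots, each above the previous one, in which exactly the lowest is flagged first and exactly the highest is flagged last. Distinct numerals are disjoint. A numeral spells a binary string $w$, with the least significant digit at the bottom. Let $w^+$ be the result of adding $1$ to $w$. It is longer than $w$ only when $w$ consists of ones. An \emph{overflow} is a last slot whose digit and carry are both $1$.

We impose the following rules on the slots at each point.
\begin{enumerate}
\item Track $0$ holds the one-digit numeral $1$, called a \emph{source}.
\item The carry of a first slot is $1$ in increment mode and $0$ in copy mode. If an occupied slot is not last, the slot above it is occupied, is not first, and has the same mode and address. Its carry is the product of the digit and the carry of the lower slot.
\item The slot addressed by an occupied slot is occupied. Its digit is the sum modulo $2$ of the digit and the carry of the addressing slot, and it has the same flags. The one exception is that the slot addressed by an overflow is not last. In that case the slot above it is last, is not first, and has the digit $1$.
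\item A first slot is addressed either by at most one first slot, or by at most eight first slots that are all in increment mode.
\end{enumerate}
Suppose the rules hold at all points of a numeral spelling $w$. Then it addresses a numeral, its \emph{target}, which spells $w$ in copy mode and $w^+$ in increment mode. It contains an overflow exactly when it is in increment mode and $w$ consists of ones.

The \emph{cost} of a point is the number of overflows at it, plus $10^5$ if it violates a rule. The cost depends only on the letters within distance $3$. Let $R$ be $10^5+17$ minus the cost. We show that the least average cost is $\gamma$.

\paragraph{Lower bound.} Let $g(w)=1$ if $w$ consists of ones and $g(w)=0$ otherwise. Let $D$ be the bounded solution of
\[
D(w)=g(w)+D(w^+)/8 .
\]
Then $0\le D<2$ and $D(1)=\gamma$. Fix a configuration, and let $v$ be the number of points of $B_N$ that violate a rule. Call a numeral \emph{sound} if all its points lie in $B_N$ and obey the rules.

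Let each sound numeral $w$ send to its target the amount $D(w)$ in copy mode and $D(w^+)/8$ in increment mode. In both cases it sends $D(w)$ minus its number of overflows. By rule~4 a sound numeral $w$ receives at most $D(w)$, and a source receives nothing. Summing over sound numerals, we find that the number of overflows in $B_N$ is at least $\gamma(N^3-v)$ minus the amount sent to numerals that are not sound.

An unsound target contains either a violating point of $B_N$ or a point outside $B_N$ within distance $3$ of it. So there are at most $17(v+O(N^2))$ of them. Each is the target of at most $17\cdot125$ numerals. Since $\gamma+2\cdot17^2\cdot125<10^5$, the total cost of $B_N$ is at least $\gamma N^3-O(N^2)$.

\paragraph{Upper bound.} Consider the dyadic cubes $c+\{0,\dots,s-1\}^3$, where $s=2^a$ and $c\in s\Z^3$. Each is one of the eight children of a cube of side $2s$, its parent. For $s\ge2$ the \emph{anchor} of the cube is the point $c+(s/2,s/2,0)$.

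For $s\ge2$, join the anchor of a cube to the anchor of its parent by a path of $s$ steps. The first $s/2$ steps are all equal, and are of the form $(\pm1,0,0)$ or $(\pm1,0,-2)$. The remaining steps are all equal and of the form $(0,\pm1,0)$. At each point of the path except the final one, start a numeral for the number $a+1$. Each of these numerals addresses the next one in copy mode, except that the last of them addresses the numeral at the anchor of the parent in increment mode. Each source addresses, in increment mode, the numeral at the anchor of its cube of side $2$.

Use tracks $1,\dots,8$ for the first $s/2$ numerals of a path and tracks $9,\dots,16$ for the others, according to which child of its parent the cube is. We check that no slot is used twice. On the first half of a path the second coordinate is an odd multiple of $s/2$. On the second half the first coordinate is an odd multiple of $s$. So a slot determines $s$. The numerals have at most $s$ digits and therefore stay inside the parent cube, so the slot determines the parent. The track then determines the path, and a path meets each vertical line at most once.

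With the appropriate carries, all rules hold. Each cube of side $2^a$ gives one increment, which overflows exactly when $a+1=2^j-1$ for some $j\ge1$. Let $N$ be a power of two. The increment of a cube of side $s\ge N$ lies outside $B_N$, since its first coordinate is an odd multiple of $s$. So the average cost over $B_N$ is the sum of $8^{-a}$ over those $a=2^j-2$ with $2^a<N$. This tends to $\gamma$.
\end{proof}

\begin{theorem}\label{thm.trans}
For every $n\ge3$ there is a finite set $S\subset\Z^n$ such that $H(S)=\alpha'+\beta'\gamma$ with rational $\alpha'$ and $\beta'\ne0$. In particular, $H(S)$ is transcendental.
\end{theorem}
\begin{proof}
Apply Corollary~\ref{cor.reward} to the reward of Lemma~\ref{lemma.counter}.
\end{proof}

For two variables we replace Lemma~\ref{lemma.counter} by a result of Watson and Cubitt~\cite{WC}. They construct a fixed classical translation-invariant nearest-neighbour Hamiltonian on $\Z^2$, with finitely many spin values and rational energies, for which
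\[
\mathsf{P}^{\mathsf{NEEXP}}\subseteq\mathsf{EXP}^{\mathrm{GSED}}.
\]
Here $\mathrm{GSED}$ is the promise problem of deciding, for given rationals $a<b$, whether the ground state energy density $E$ of this Hamiltonian satisfies $E\le a$ or $E\ge b$.

\begin{theorem}\label{thm.trans2}
There is a finite set $S\subset\Z^2$ such that $H(S)$ is transcendental.
\end{theorem}
\begin{proof}
A fixed algebraic number can be approximated to $m$ bits in time polynomial in $m$. If $E$ were algebraic, $\mathrm{GSED}$ would be solvable in polynomial time. We would then have $\mathsf{NEEXP}\subseteq\mathsf{EXP}$, contrary to the time hierarchy theorem. So $E$ is transcendental. Negating the energies, clearing denominators and adding a constant gives a local reward whose value is a nonconstant rational affine function of $E$. Apply Corollary~\ref{cor.reward}.
\end{proof}

\begin{corollary}
For every $n\ge2$ there is a tropical polynomial in $n$ variables with zero coefficients whose Hilbert function agrees with no polynomial on any infinite set of arguments. In particular, it is not eventually a quasi-polynomial.
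\end{corollary}
\begin{proof}
Suppose a polynomial agrees with $h_S$ at infinitely many integers. By interpolation its coefficients are rational. Its degree is at most $n$ and its coefficient of $N^n$ is $H(S)$. So $H(S)$ is rational, which fails for the sets of Theorems~\ref{thm.trans} and~\ref{thm.trans2}.
\end{proof}

Finally, we record the consequences for coverings.

\begin{corollary}
Let $n\ge2$. It is undecidable whether $\kappa(S)\le\rho$ for a given finite set $S\subset\Z^n$ and a given rational $\rho$. There is a finite set $S\subset\Z^n$ with transcendental $\kappa(S)$, and no periodic covering by its translates is optimal.
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm.cover} in place of Theorem~\ref{thm.main} in the proofs of Theorems~\ref{thm.undec}, \ref{thm.trans} and~\ref{thm.trans2}. A periodic covering has rational density.
\end{proof}

\end{document}
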